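\documentclass[11pt,reqno]{amsart}
\usepackage{amsthm,amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\mathsf d}
\newcommand{\osc}{{\rm osc}}
\newcommand{\dv}{{\rm div\,}}

\begin{document}

\title[Fractional Kolmogorov operator of $N$ particles]{Fractional Kolmogorov operator of $N$ particles and cluster weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider $N$ $\alpha$-stable particles with a Hardy-type pair interaction of arbitrary strength. We construct their Feller semigroup, through collisions, and prove a global Harnack inequality. We show that the heat kernel is comparable to the free kernel times a weight if and only if the collision exponents satisfy finitely many linear inequalities, and in that case we find the weight.
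\end{abstract}

\maketitle

\section{Introduction}

Let $d\geq2$ and $1<\alpha<2$. If a vector field $K$ on $\R^d$ is homogeneous of degree $1-\alpha$, then $K\cdot\nabla$ scales like $(-\Delta)^{\frac\alpha2}$. Such a field falls outside the Kato class, for which the standard heat kernel bounds were proved in \cite{BJ}. The model case is the Hardy kernel
\begin{equation}\label{hardy}
K(z)=\kappa|z|^{-\alpha}z .
\end{equation}
For $d\geq3$, the heat kernel of $(-\Delta)^{\frac\alpha2}-K\cdot\nabla$ is comparable to the free kernel times a power weight in the terminal variable. This is due to Kinzebulatov, Sem\"enov and Szczypkowski \cite{KSS} for attraction ($\kappa<0$) below a threshold, and to Kinzebulatov and Sem\"enov \cite{KS} for repulsion.

Up to a factor $2$, that operator governs the relative position of \emph{two} particles in the system
\begin{equation}\label{sde}
dX^i_t=\sum_{j\neq i}K(X^i_t-X^j_t)\,dt+dZ^i_t,\qquad 1\leq i\leq N,
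\end{equation}
where $Z^i$ are independent isotropic $\alpha$-stable processes. The subject of this paper is the system itself, that is, the operator
\[
\Lambda=A-b\cdot\nabla,\qquad A=\sum_{i=1}^N(-\Delta_{x_i})^{\frac\alpha2},\qquad b_i(x)=\sum_{j\neq i}K(x_i-x_j),
\]
with $K$ odd and homogeneous, of any size and sign. We prove that the smooth approximations of $e^{-t\Lambda}$ always converge to the same Feller semigroup, however strong the attraction (Theorem \ref{thm_sg}). A cluster of $k$ particles has a collision exponent $\beta_k$. Our main result, Theorem \ref{thm_main}, is the sharp bound
\begin{equation}\label{ulb}\tag{$ULB_w$}
e^{-t\Lambda}(x,y)\approx e^{-tA}(x,y)\,\psi_t(y),\qquad
\psi_t(y)=\exp\Big(-\int_0^{t^{1/\alpha}}\!\!\sum_{S\in\pi_\rho(y)}\beta_{|S|}\,\frac{d\rho}{\rho}\Big),
\end{equation}
where $\pi_\rho(y)$ is the partition of the particles into clusters at resolution $\rho$. (We write $u\approx v$ if $C^{-1}v\leq u\leq Cv$.) It holds under a condition \eqref{CN} on the exponents, which is also necessary: when \eqref{CN} fails, \emph{no} weight gives a two-sided bound of this form. The obstruction is a non-local one. The likeliest way to bring $k$ particles together may be to let $k+1$ particles collapse and to have one of them jump away at the last moment.

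In Theorem \ref{thm_ex} we verify \eqref{CN} for the kernel \eqref{hardy}, for every $N$, when $|\kappa|$ is small or large, and for every $\kappa>0$ when $N\leq3+d/\alpha$. We also give a kernel for which it fails. For \eqref{hardy} with the remaining values of $(N,\kappa)$ we do not decide whether \eqref{CN} holds.

For Brownian particles, weighted upper bounds were obtained in \cite{K,BK} and two-sided bounds in \cite{BKM}; see \cite{DH} for the related Dunkl operators. These works rely on an explicit reversible measure, a product over pairs. For $\alpha<2$ there is no such measure. Stable particles with critical interaction are treated in \cite{S,KY}, under smallness conditions on the interaction; see also \cite{BK}. We know of no earlier two-sided bound for \eqref{sde} with $N\geq3$ and a critical kernel. Apart from the lack of symmetry and of smallness, the difficulty is that the particles jump one at a time. For such singular jump measures the local Harnack inequality fails even without drift \cite{BC}.

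The key steps are a Harnack inequality for global solutions and a bound on the logarithmic derivative of $e^{-t\Lambda}f$ along translations of a cluster. They let us compare $\Lambda$, scale by scale, with systems of non-interacting clusters.

Several tools are borrowed. The map $\Phi$ of Lemma \ref{lem_graf} is Graf's vector field from $N$-body scattering \cite{G}. The splitting of jumps in Lemma \ref{lem_mot} is Meyer's \cite{M}. Harnack inequalities without waiting time are known for global solutions of isotropic equations \cite{BSV,LW}. The iteration of difference quotients in Proposition \ref{prop_grad} is in the spirit of \cite[Ch.\,5]{CC}. The uniqueness proof in Section \ref{sect_constr} uses the perturbation argument of \cite{SV}, and removes the last singular stratum as is done for diffusions in \cite{BP,CEF}.

\tableofcontents

\section{Harnack inequality in abstract setting}

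Put $D=Nd$. Points of $\R^D$ are written $x=(x_1,\dots,x_N)$, and $x+z\mathsf e_i$ is $x$ with $x_i$ replaced by $x_i+z$. Set $\langle f\rangle=\int f\,dx$ and
\[
\omega_1(z)=(1+|z|^2)^{-\frac{d+\alpha}2},\qquad\omega(x)=\prod_i\omega_1(x_i),\qquad g_r(x)=r^{-D}\omega(x/r).
\]
Recall that $e^{-r^\alpha A}(x,y)\approx g_r(x-y)$. Let $\mathcal W$ be the class of bounded functions $W=\omega*\mathsf m$, where $\mathsf m\geq0$ is a measure. For bounded $F$ put
\[
F^*(x)=\int\omega(x-z)\sup_{B(z,1)}|F|\,dz,\qquad\osc_\rho F(x)=\sup_{|x'-x|\leq\rho}|F(x')-F(x)| .
\]
Then $F^*\in\mathcal W$ and $|F|\leq CF^*$. Since $\omega_1*\omega_1\approx\omega_1$ and $\omega_1(z+z')\geq c\,\omega_1(z)\omega_1(z')$, every $W\in\mathcal W$ satisfies
\begin{equation}\label{W}
\begin{gathered}
W(x+y)\geq c\,\omega(y)W(x),\qquad W^*\approx\omega*W\approx W,\\
|\nabla W|+|\nabla^2W|\leq CW,\qquad\int W(x+z\mathsf e_i)\,\omega_1(z)\,dz\leq CW(x).
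\end{gathered}
\end{equation}

\begin{lemma}\label{lem_int}
Let $\rho\leq1$, and let $\mathsf m$ be a finite measure with $\mathsf m(B(z,\rho))\geq c_0\,\omega(x-z)$ for all $z$. Then, for bounded Borel $F\geq0$,
\[
F^*(x)\leq Cc_0^{-1}\int F\,d\mathsf m+(\osc_\rho F)^*(x).
\]
\end{lemma}

\begin{proof}
If $z'\in B(z,1)$, then
\[
F(z')\leq\inf_{B(z',\rho)}F+\osc_\rho F(z')\leq\frac{C}{c_0\,\omega(x-z)}\int_{B(z,2)}F\,d\mathsf m+\osc_\rho F(z').
\]
Take the supremum over $z'$, multiply by $\omega(x-z)$ and integrate in $z$.
\end{proof}

Let $P_t$ be a Markov semigroup on $\R^D$. Assume that there are $c_1,c_2,c_3,m,\gamma>0$ such that, for all $\rho\leq1$,
\begin{align}
&P_tW\leq c_1W,&&W\in\mathcal W,\quad t\leq2,\tag{$H_1$}\label{H1}\\
&P_t(x,B(z,\rho))\geq c_2\rho^m\omega(x-z),&&\tfrac14\leq t\leq2,\tag{$H_2$}\label{H2}\\
&\osc_\rho P_tf\leq c_3(\rho t^{-\frac1\alpha})^\gamma f^*,&&f\text{ bounded},\quad t\leq1.\tag{$H_3$}\label{H3}
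\end{align}

\begin{theorem}\label{thm_abs}
Under \eqref{H1}--\eqref{H3}, $P_tf\approx(P_{1/4}f)^*$ for all bounded $f\geq0$ and $\frac12\leq t\leq2$.
\end{theorem}

\begin{proof}
Write $u_t=P_tf$. By \eqref{H1}, $u_t\leq CP_{t-1/4}(u_{1/4}^*)\leq Cu_{1/4}^*$.

For the converse, put $s_j=\frac18(1+2^{-j})$. Apply Lemma \ref{lem_int} with $F=u_{s_j}$, $\mathsf m=P_{t-s_j}(x,\cdot)$ and $\rho=\rho_0(s_j-s_{j+1})^{1/\alpha}$. By \eqref{H2}, \eqref{H3} and \eqref{W},
\[
u_{s_j}^*\leq C\rho_0^{-m}2^{jm/\alpha}u_t+C\rho_0^\gamma\,u_{s_{j+1}}^*,\qquad j\geq0 .
\]
Fix $\rho_0$ with $C\rho_0^\gamma2^{m/\alpha}\leq\frac12$ and iterate. Since $u^*_{s_j}\leq C\|f\|_\infty$, we get $u^*_{1/4}\leq Cu_t$.
\end{proof}

\section{Heat kernel $e^{-t\Lambda}(x,y)$ for $\Lambda=A-b\cdot\nabla$}

\textbf{1.}~Let $\mathcal K_M$ be the class of odd vector fields $K\in C^1(\R^d\setminus\{0\})$ with
\[
|K(z)|+|z||\nabla K(z)|\leq M|z|^{1-\alpha}.
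\]
It is invariant under $K\mapsto r^{\alpha-1}K(r\,\cdot)$. We call $K$ \emph{regular} if, in addition, $K\in C_b^\infty(\R^d)$. An \emph{approximation} of $K$ is a sequence of regular kernels $K^n$, all in one class $\mathcal K_{M'}$, such that $K^n\to K$ in $C^1_{\rm loc}(\R^d\setminus\{0\})$. Radial mollification is an example. Let $\Lambda^n$ be the corresponding operators, and let $C_\infty$ be the space of continuous functions vanishing at infinity.

\begin{theorem}\label{thm_sg}
Let $K\in\mathcal K_M$, $M<\infty$.

{\rm(\textit{i})} The limit $e^{-t\Lambda}:=s\mbox{-}C_\infty\mbox{-}\lim_ne^{-t\Lambda^n}$ exists, locally uniformly in $t\geq0$. It is a conservative Feller semigroup and does not depend on the approximation.

{\rm(\textit{ii})} There are $C,\gamma>0$, depending only on $d,\alpha,N,M$, such that for bounded $f\geq0$, $|x-x'|\leq t^{\frac1\alpha}$ and $\frac t2\leq s\leq2t$,
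\[
e^{-t\Lambda}f(x)\leq Ce^{-s\Lambda}f(x'),\qquad|e^{-t\Lambda}f(x)-e^{-t\Lambda}f(x')|\leq C\big(|x-x'|t^{-\frac1\alpha}\big)^\gamma\|f\|_\infty .
\]
\end{theorem}

\begin{remark}
We do not assert that $\int_0^t|b(X_s)|ds<\infty$ along the limit process. For strong attraction this should not be expected, cf.\ the counterexample to weak existence in \cite{KY}.
\end{remark}

\textbf{2.}~Now let $K\in\mathcal K_M$ be homogeneous of degree $1-\alpha$. Write $P_t=e^{-t\Lambda}$, and $P^{(k)}_t$ for the semigroup of $k$ particles. The \emph{collision exponents} are
\begin{equation}\label{beta}
\beta_k:=\lim_{r\downarrow0}\frac{\log P^{(k)}_1(0,B(0,r))}{\log r}-kd,\qquad\mu_k:=\beta_{k+1}-\beta_k,
\end{equation}
with $\beta_0:=0$. Thus $\beta_1=\mu_0=0$. Consider the condition
\begin{equation}\label{CN}\tag{$C_N$}
\mu_j-\mu_k<d+\alpha\qquad\text{for all }j\geq0,\ k\geq1,\ j+k\leq N-1 .
\end{equation}
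A sequence $\beta'=(\beta'_k)_{k\leq N}$ with $\beta'_0=\beta'_1=0$ is called \emph{admissible} if its increments $\mu'_k$ satisfy \eqref{CN} and $\mu'_k<\alpha$ for all $k\leq N-1$.

Let $\pi_\rho(y)$ be the partition of $[N]=\{1,\dots,N\}$ into the connected components of the graph with edges $\{i,j\}$, $|y_i-y_j|\leq\rho$. Put $\beta'(\pi)=\sum_{S\in\pi}\beta'_{|S|}$ and
\[
\Psi'_{r,R}(y)=\exp\Big(-\int_r^R\beta'(\pi_\rho(y))\frac{d\rho}\rho\Big),\qquad\psi'_t=\Psi'_{0,t^{1/\alpha}} .
\]
We drop the primes when $\beta'=\beta$. For instance, if $N=3$ and $r_1\leq r_2$ are the two smallest distances between the points $y_i$, then
\[
\psi_t(y)=\big(1\wedge r_1t^{-\frac1\alpha}\big)^{\beta_2}\big(1\wedge r_2t^{-\frac1\alpha}\big)^{\beta_3-\beta_2}.
\]
The kernel bounds below hold for all $t>0$, all $x$ and a.e.\ $y$.

\begin{theorem}\label{thm_ub}
The limits \eqref{beta} exist, $-(k-1)d\leq\beta_k<\infty$, and $e^{-t\Lambda}$ is an integral operator. If $\beta'$ is admissible and $\beta'_k\leq\beta_k$ for all $k\leq N$, then
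\[
e^{-t\Lambda}(x,y)\leq Ce^{-tA}(x,y)\,\psi'_t(y).
\]
\end{theorem}

Our main result is the following.

\begin{theorem}\label{thm_main}
The following are equivalent.

{\rm(a)} There exist Borel functions $\tilde\psi_t\geq0$ such that $e^{-t\Lambda}(x,y)\approx e^{-tA}(x,y)\tilde\psi_t(y)$.

{\rm(b)} The collision exponents satisfy \eqref{CN}.

{\rm(c)} The two-sided bound \eqref{ulb} holds.

\noindent In this case $\mu_k<\alpha$ for all $k\leq N-1$.
\end{theorem}

In particular, the exponents then grow at most linearly in $k$. A product over pairs would correspond to $\beta_k=\binom k2\beta_2$.

\begin{theorem}\label{thm_ex}
{\rm(\textit{i})} Condition \eqref{CN}, and hence \eqref{ulb}, holds in each of the following cases:
\begin{enumerate}
\item $N=2$;
\item $\dv K\geq0$ {\rm(}e.g.\ \eqref{hardy} with any $\kappa>0${\rm)} and $N\leq3+d/\alpha$;
\item $\dv K=0$, in which case all $\beta_k$ vanish;
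\item $M\leq M_0(d,\alpha,N)$;
\item $K$ is given by \eqref{hardy} and $\kappa\geq\kappa_1(d,\alpha,N)$;
\item $K$ is given by \eqref{hardy} and $\kappa\leq-\kappa_2(d,\alpha)$, for every $N$.
\end{enumerate}

{\rm(\textit{ii})} If $\dv K\geq0$, then $e^{-t\Lambda}(x,y)\leq Ce^{-tA}(x,y)$ for every $N$.

{\rm(\textit{iii})} For $d=2$ there is an odd homogeneous kernel, smooth outside the origin, for which $(C_3)$ fails.
\end{theorem}

For $N=2$, integrating \eqref{ulb} over the centre of mass gives a bound of the form proved in \cite{KS}. So for $\kappa>0$, $d\geq3$, $\beta_2$ is the exponent found there.

\section{A priori estimates}\label{sect_ap}

For a partition $\pi$ of $[N]$ we write $i\sim j$ if $i,j$ lie in one block, and we put
\[
\Sigma_\pi=\{x:x_i=x_j\text{ if }i\sim j\},\qquad\dd_\pi(x)={\rm dist}(x,\Sigma_\pi),\qquad\delta_\pi(x)=\min_{i\not\sim j}|x_i-x_j| .
\]
For the one-block partition, called \emph{trivial}, we write $\Sigma$ and $\dd$; in this case $\delta_\pi=\infty$. The superscript $\pi$, as in $b^\pi$ or $P^\pi_t$, means that interactions between different blocks are switched off. Thus $P^\pi_t=\bigotimes_{S\in\pi}P_t^{(|S|)}$.

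In this section $b_i=\sum_{j\neq i}K_{ij}(x_i-x_j)$, where $K_{ij}=K_{ji}\in\mathcal K_M$ are regular, $X$ is the corresponding process and $P_t$ is its semigroup. All constants depend only on $d,\alpha,N,M$, so every estimate may be rescaled. Let $\nu(z)=c_{d,\alpha}|z|^{-d-\alpha}$ be the L\'evy density of $Z^i$. Since the kernels are odd,
\begin{equation}\label{odd}
b\cdot\nabla=\sum_{i<j}K_{ij}(x_i-x_j)\cdot(\nabla_i-\nabla_j).
\end{equation}

\subsection{The Harnack inequality}

\begin{lemma}\label{lem_graf}
There is a map $\Phi:\R^D\to\R^D$ such that $\Phi-{\rm id}\in C_b^\infty$ and $(\nabla_i-\nabla_j)\Phi=0$ on $\{|x_i-x_j|<\frac12\}$ for all $i\neq j$.
\end{lemma}

\begin{proof}
Put $a=9N+2$ and $\phi(x)=\min_\pi\big(\dd_\pi(x)^2-a^{N-|\pi|}\big)$, a bounded function. Comparison with the partition into singletons shows that a minimizer $\pi$ satisfies $\dd_\pi^2\leq a^{N-|\pi|}$. Suppose that $|x_i-x_j|<1$ and $i\not\sim j$. Merging the blocks of $i$ and $j$ increases $\dd_\pi^2$ by at most $N(2\dd_\pi+1)^2\leq9Na^{N-|\pi|}$, and increases $a^{N-|\pi|}$ by more than that. This contradicts minimality.

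So on $\{|x_i-x_j|<1\}$ the minimum may be restricted to partitions with $i\sim j$. For these, $|x|^2-\dd_\pi(x)^2$ depends on $x_i,x_j$ only through $x_i+x_j$, and so does $|x|^2-\phi(x)$ on that set. Take $\Phi=\frac12\nabla[(|\cdot|^2-\phi)*\vartheta]$, where $\vartheta$ is a radial mollifier supported in $B(0,\frac14)$.
\end{proof}

Let $\sigma_r$ be the exit time of $X$ from $B(X_0,r)$, and put $m=N(d+\alpha)$.

\begin{lemma}\label{lem_mot}
Let $W\in\mathcal W$.

{\rm(\textit{i})} $\E_xW(X_T)\approx W(x)$ for every stopping time $T\leq2$.

{\rm(\textit{ii})} $\PP_x(\sigma_r\leq t)\leq Ctr^{-\alpha}$ for all $r,t>0$.

{\rm(\textit{iii})} $\E_x[W(X_{\sigma_r})+W(X_t);\sigma_r\leq t]\leq C_r\,tW(x)$ for $r,t\leq1$.

{\rm(\textit{iv})} There is $c>0$ with the following property. Let $\rho\leq1$ and $\tau_\rho:=c\rho^\alpha\leq\frac14$. With $\PP_x$-probability at least $c\rho^m\omega(x-z)$, $X_{\tau_\rho}\in B(z,\rho)$ and up to time $\tau_\rho$ the path stays within distance $\rho$ of the set of points $(z_1,\dots,z_k,x_{k+1},\dots,x_N)$, $0\leq k\leq N$.
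\end{lemma}

\begin{proof}
By \eqref{odd} and Lemma \ref{lem_graf}, $|b\cdot\nabla(F\circ\Phi)|\leq C|\nabla F|\circ\Phi$.

(\textit{i}) By \eqref{W}, $w=W\circ\Phi$ satisfies $w\approx W$ and $|\Lambda w|\leq Cw$. So $e^{-Ct}w(X_t)$ is a supermartingale and $e^{Ct}w(X_t)$ is a submartingale.

(\textit{ii}) Let $R_0=1+\|\Phi-{\rm id}\|_\infty$. Take a smooth $F\geq0$ equal to $0$ on $B(x,R_0)$ and to $1$ outside $B(x,2R_0)$. Then $|\Lambda(F\circ\Phi)|\leq C$, and Dynkin's formula gives the claim for $r=3R_0$. Now rescale. The proof is valid for any even L\'evy density not exceeding $\nu$.

(\textit{iii}) If $X_{\sigma_r}\in B(x,2)$, then $W(X_{\sigma_r})\leq CW(x)$, and we use (\textit{ii}). Otherwise the exit occurs by a jump of length at least $1$. By the L\'evy system formula and \eqref{W}, such jumps contribute at most $CtW(x)$. The term $W(X_t)$ reduces to $W(X_{\sigma_r})$ by the strong Markov property and (\textit{i}).

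(\textit{iv}) Write $Z^i=\tilde Z^i+J^i$ with independent summands, where $J^i$ is compound Poisson with L\'evy density $c_{d,\alpha}\omega_1\leq\nu$. Put $\rho'=\rho/(2N+2)$. With probability at least $c\tau_\rho^N\rho^D\omega(x-z)$, each $J^i$ jumps exactly once before time $\tau_\rho$, in the order $1,\dots,N$, by a vector in $B(z_i-x_i,\rho')$. Given the processes $J^i$, (\textit{ii}) for the noise $\tilde Z$ shows that, with probability at least $2^{-N-1}$, $X$ moves by less than $\rho'$ in each of the $N+1$ intervals between the jumps.
\end{proof}

\begin{lemma}\label{lem_H}
The semigroup $P_t$ satisfies \eqref{H1}--\eqref{H3}.
\end{lemma}

\begin{proof}
\eqref{H1} is contained in Lemma \ref{lem_mot}(\textit{i}). For \eqref{H2}, write $P_t=P_{t-\tau_\rho}P_{\tau_\rho}$ and use (\textit{iv}), and then (\textit{i}) with $W=\omega(\cdot-z)$. We prove \eqref{H3} in three steps, denoting the total variation norm by $\|\cdot\|$.

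\textit{Step 1: $\|P_2(x,\cdot)-P_2(x',\cdot)\|\leq2-c$ if $|x-x'|\leq1$.} Let $\ell$ be large. Choose $z\in B(x,C\ell)$ with $|z_i-z_j|\geq4\ell$ for $i\neq j$, and let $y\in B(z,1)$. We have $|b|\leq C\ell^{1-\alpha}$ on $B(y,\ell)$, and $|\nabla e^{-sA}f|\leq Cs^{-1/\alpha}\|f\|_\infty$. It\^o's formula for $e^{-(1-s)A}f(X_s)$, up to $\sigma_\ell\wedge1$, gives
\[
\|P_1(y,\cdot)-e^{-A}(y,\cdot)\|\leq C\ell^{1-\alpha}+C\ell^{-\alpha}\leq\tfrac14 .
\]
Hence, for a small $\rho$, $\|P_1(y,\cdot)-P_1(y',\cdot)\|\leq1$ for $y,y'\in B(z,\rho)$. By \eqref{H2}, both $P_1(x,\cdot)$ and $P_1(x',\cdot)$ give mass at least $c$ to this ball.

\textit{Step 2: for some $\gamma_0\in\,]0,1[$,}
\begin{equation}\label{tv}
\|P_t(x,\cdot)-P_t(x',\cdot)\|\leq C(|x-x'|t^{-\frac1\alpha})^{\gamma_0}.
\end{equation}
Let $r=|x-x'|$, and let $(Y,Y')$ be a maximal coupling of $P_{2r^\alpha}(x,\cdot)$ and $P_{2r^\alpha}(x',\cdot)$. By Step 1, $\PP(Y\neq Y')\leq1-\frac c2$. By Lemma \ref{lem_mot}(\textit{ii}), $\E|Y-Y'|\leq Cr$. H\"older's inequality gives $\E|Y-Y'|^{\gamma_0}\leq(1-c')r^{\gamma_0}$ for small $\gamma_0$.

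For $f\in C_b^\infty$ with $|f|\leq1$, let $H<\infty$ be the supremum of $t^{\gamma_0/\alpha}r^{-\gamma_0}|P_tf(x)-P_tf(x')|$ over $x\neq x'$ and $t\leq t_0$. Use the coupling when $r^\alpha\leq\epsilon t$, and $|P_tf|\leq1$ otherwise. This gives
\[
H\leq\max\{(1-c')(1-2\epsilon)^{-\gamma_0/\alpha}H,\ 2\epsilon^{-\gamma_0/\alpha}\}.
\]
Taking $\epsilon$ small, we get $H\leq C$.

\textit{Step 3.} Put $\xi=\rho t^{-1/\alpha}$. If $\xi\geq1$, \eqref{H3} follows from \eqref{H1}. Otherwise let $s=t\xi^{\alpha/2}$ and $F=P_{t-s}f$, so that $|F|\leq Cf^*$. Apply \eqref{tv} to $F\one_{B(x,2)}$, and Lemma \ref{lem_mot}(\textit{iii}) to the rest of $F$. We get $\osc_\rho P_sF(x)\leq C(\xi^{\gamma_0/2}+s)f^*(x)$.
\end{proof}

Theorem \ref{thm_abs}, \eqref{W} and scaling now give the Harnack inequality in the form we shall use: for $f\geq0$,
\begin{equation}\label{harnack}
P_sf\approx g_r*P_tf\qquad\text{if }t\geq r^\alpha,\quad t-\tfrac12r^\alpha\leq s\leq t+r^\alpha .
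\end{equation}
In particular, $P_s\approx P_t$ as kernels when $s\approx t$.

\subsection{Gradient bound and decoupling}

From now on $K_{ij}=K$ for all $i,j$. For $\emptyset\neq S\subset[N]$ put $\nabla_S=\sum_{i\in S}\nabla_i$ and $\delta_S(x)=\min_{i\in S,\,j\notin S}|x_i-x_j|$.

Given $x$, take a minimal spanning tree on $x_1,\dots,x_N$, rooted at $1$. For an edge $(i,j)$ with child $j$, let $S_j$ consist of $j$ and its descendants. Then, for every $h\in\R^D$,
\begin{equation}\label{tree}
h\cdot\nabla=h_1\cdot\nabla_{[N]}+\sum_{(i,j)}(h_j-h_i)\cdot\nabla_{S_j},\qquad\delta_{S_j}(x)=|x_i-x_j| .
\end{equation}
Also, $K$ has Lipschitz constant $C\ell^{-\alpha}$ on $\{|z|\geq\ell\}$. So $h=b-b^\pi$ satisfies
\begin{equation}\label{tidal}
|h_i|\leq CM\delta_\pi^{1-\alpha},\qquad|h_i-h_j|\leq CM\delta_\pi^{-\alpha}|x_i-x_j|\quad\text{for all }i,j,
\end{equation}
with $C=C(\alpha,N)$. This is where we use that the particles are identical.

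\begin{proposition}\label{prop_grad}
Let $0\leq f\in C_b^\infty$, $u_t=P_tf$ and $r=\delta_S(x)\wedge t^{1/\alpha}$. Then
\[
r|\nabla_Su_t(x)|\leq Cu_t(x).
\]
Moreover, let $e\in\R^d$ be a unit vector, $e_S=(e\one_{i\in S})_i$, and $\epsilon>0$. Then $re\cdot\nabla_Su_t(x)$ is within $\epsilon\|f\|_\infty$ of a finite linear combination of the values $u_t(x+j\ell re_S)$, $j=0,1,\dots$, where $\ell$ and the coefficients depend only on $\epsilon,d,\alpha,N,M$.
\end{proposition}

\begin{proof}
We may assume $\inf f>0$. Then the supremum $\Theta$ of $r|\nabla_Su_t(x)|/u_t(x)$ over $x$, $S$ and $t\leq t_0$ is finite. Fix $x^0,S,t$, and rescale so that $r=1$. By \eqref{harnack} there is $W\in\mathcal W$ with $u_s\approx W$ for $s\in[t-\frac12,t]$.

Let $\pi=\{S,S^c\}$ and $h=b-b^\pi$. By \eqref{tree} and \eqref{tidal}, $|h\cdot\nabla u_s|\leq C\Theta W$ on $B(x^0,\frac14)$ for these $s$. Apply It\^o's formula to $u_{t-s}(X^\pi_s)$ up to $\sigma_{1/8}\wedge\tau$, and use Lemma \ref{lem_mot}(\textit{iii}) for the paths that exit:
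\[
|u_t-P^\pi_\tau u_{t-\tau}|\leq C\tau(1+\Theta)W(x^0)\quad\text{on }B(x^0,\tfrac18),\qquad\tau\leq\tfrac12 .
\]
The difference operator $\mathsf D_\ell F=F(\cdot+\ell e_S)-F$ commutes with $P^\pi$. Hence $\mathsf D_\ell^kP^\pi_\tau=(\mathsf D_\ell P^\pi_{\tau/k})^k$, and \eqref{H3} gives
\[
|\mathsf D^k_\ell P^\pi_\tau u_{t-\tau}|\leq C_k(\ell\tau^{-\frac1\alpha})^{k\gamma}W .
\]
Take $\tau=\ell^\theta$ with $\theta=\frac{1+\alpha}2$, and fix $k\geq2$ with $k\gamma(1-\theta/\alpha)\geq\theta$. For small $\ell$ we obtain
\[
|\mathsf D^k_\ell u_t|\leq C(1+\Theta)\ell^\theta W(x^0)\quad\text{on }B(x^0,\tfrac1{16}).
\]

Let $I_\ell$ be the derivative at $0$ of the polynomial of degree less than $k$ that interpolates $\xi\mapsto u_t(x^0+\xi e_S)$ at $0,\ell,\dots,(k-1)\ell$. Then $|I_\ell|\leq C\ell^{-1}W(x^0)$, and $I_\ell\to e\cdot\nabla_Su_t(x^0)$ as $\ell\downarrow0$. The expression $\ell(I_{2\ell}-I_\ell)$ is a fixed linear combination of the values $u_t(x^0+j\ell e_S)$, $j\leq2k-2$, and it annihilates polynomials of degree less than $k$. So it is a fixed linear combination of the differences $\mathsf D_\ell^ku_t(x^0+j\ell e_S)$. Summing over the steps $2^{-n}\ell$, we get
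\[
|e\cdot\nabla_Su_t(x^0)-I_\ell|\leq C(1+\Theta)\ell^{\theta-1}W(x^0).
\]
Thus $\Theta\leq C\ell^{-1}+C(1+\Theta)\ell^{\theta-1}$, and a small $\ell$ gives $\Theta\leq C$. The last display then proves the second assertion.
\end{proof}

Apply Proposition \ref{prop_grad} and \eqref{tree} in each block of a partition $\pi$. If $|h_i|\leq a$ for all $i$, and $|h_i-h_j|\leq a|x_i-x_j|$ for $i\sim j$, we obtain
\begin{equation}\label{con}
|h\cdot\nabla P^\pi_tf(x)|\leq Ca(1+t^{-\frac1\alpha})P^\pi_tf(x),\qquad f\geq0 .
\end{equation}

\begin{proposition}\label{prop_dec}
Put $\epsilon_\rho=(1+\delta_\pi/\rho)^{1-\alpha}$. If $0\leq f\in C_b^\infty$ and $u=P^\pi_{\rho^\alpha}f$, then
\[
|P_{\rho^\alpha}u-P^\pi_{\rho^\alpha}u|\leq Cg_\rho*(\epsilon_\rho u).
\]
\end{proposition}

\begin{proof}
Let $\rho=1$ and $u_s=P^\pi_sf$. By \eqref{harnack}, $u_s\approx W\in\mathcal W$ for $1\leq s\leq2$. The function $\epsilon_1W$ is nearly constant on unit balls, so $\epsilon_1W\leq CW'$, where $W'=\omega*(\epsilon_1u)\in\mathcal W$.

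Let $T=\inf\{s:\delta_\pi(X_s)<1\}$. By It\^o's formula, \eqref{tidal}, \eqref{con} and Lemma \ref{lem_mot}(\textit{i}),
\[
|\E_xu_{2-T\wedge1}(X_{T\wedge1})-u_2(x)|\leq C\int_0^1P_s(\epsilon_1W)(x)\,ds\leq CW'(x).
\]
On $\{T<1\}$ we have $\epsilon_1(X_T)\geq c$. Therefore
\[
\E_x[u_1(X_1)+u_{2-T}(X_T);T<1]\leq C\,\E_x[W(X_T);T<1]\leq C\,\E_xW'(X_{T\wedge1})\leq CW'(x).\qedhere
\]
\end{proof}

Theorem \ref{thm_sg} is proved in Section \ref{sect_constr}, using only the results obtained so far. Conditions \eqref{H1}, \eqref{H2}, inequality \eqref{harnack}, Lemma \ref{lem_mot}(\textit{ii}) and Proposition \ref{prop_dec} pass to the limit. In Sections \ref{sect_ub}--\ref{sect_ex}, $K$ is homogeneous and $P_t$ is the limit semigroup. By uniqueness of the limit, $P_t$ is invariant under scaling and under translations by vectors of $\Sigma$. Constants may now depend on $K$ and $\beta'$.

\section{Proof of Theorem \ref{thm_ub}: The weighted upper bound}\label{sect_ub}

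\textbf{1.}~We work with the heat kernel at resolution $r$:
\[
q_{r,R}(x,y):=P_{R^\alpha}[g_r(\cdot-y)](x),\qquad0<r\leq R .
\]
By \eqref{H1} and \eqref{H2}, $P_{r^\alpha}\one_{B(y,r)}\approx r^Dg_r(\cdot-y)$. Also $(r/R)^{N\alpha}g_R\leq g_r\leq(R/r)^Dg_R$. Together with \eqref{harnack}, this gives, for $r\leq\rho\leq R$,
\begin{g\mathstrut}\end{g\mathstrut}
\begin{gather}
q_{r,R}(x,y)\approx r^{-D}P_{R^\alpha}(x,B(y,r)),\label{Q1}\\
q_{r,R}(x,y)\approx P_{R^\alpha}[q_{r,\rho}(\cdot,y)](x)\approx\int q_{\rho,R}(x,z)\,q_{r,\rho}(z,y)\,dz,\label{Q2}\\
q_{r,R}(x,y)\geq c\,\omega\big((x-x')/R\big)\,q_{r,R}(x',y),\label{Q3}\\
c(r/R)^{N\alpha}g_R(x-y)\leq q_{r,R}(x,y)\leq C(R/r)^Dg_R(x-y).\label{Q4}
\end{gather}
Moreover, $q_{r,R}(x,y)$ changes only by a bounded factor if $r$ or $R$ does, or if $y$ moves by $O(r)$. So $P_t(x,\cdot)$ is doubling at small scales. By the differentiation theorem, it gives no mass to the collision set $\bigcup_{i<j}\{y_i=y_j\}$.

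Let $a_N(r)=q_{r,1}(0,0)$, and let $a_k$ be the same function for $k$ particles. By \eqref{Q2}, \eqref{Q3} and scaling, $a_k(rr')\geq c\,a_k(r)a_k(r')$. Fekete's lemma and \eqref{Q4} show that $\beta_k$ exists, is finite, and
\begin{equation}\label{fek}
a_k(r)=r^{\beta_k+o(1)},\qquad a_k(r)\leq Cr^{\beta_k}.
\end{equation}
There are $cr^{-d}$ disjoint balls $B(y,r)$ with $y\in\Sigma\cap B(0,1)$. By translation invariance and \eqref{Q3}, they have comparable $P_1(0,\cdot)$-measure. Hence $\beta_k\geq-(k-1)d$.

Fix an admissible $\beta'\leq\beta$, and put $G_{r,R}(x,y)=g_R(x-y)\Psi'_{r,R}(y)$. We will prove that
\begin{equation}\label{goal}
q_{r,R}\leq CG_{r,R}.
\end{equation}
If $y$ is not a collision point, then $\Psi'_{r,R}(y)=\Psi'_{0,R}(y)$ for small $r$. So \eqref{goal}, \eqref{Q1} and differentiation of measures give the bound of Theorem \ref{thm_ub}. The sequence $\beta'_k=-(k-1)d$, $k\geq1$, is admissible, so the heat kernel always exists.

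\medskip

\textbf{2.}~Admissibility enters only through the next lemma. Fix $\eta\in\,]0,\alpha-1]$ such that all the inequalities in its definition hold with margin $3\eta$. Note that
\begin{equation}\label{stab}
\Psi'_{r,R}(y)\approx\Psi'_{r,R}(y')\qquad\text{if }|y-y'|\leq Cr .
\end{equation}
Indeed, $\pi_\rho(y)=\pi_\rho(y')$ for $\rho\geq r$, outside a set of bounded $d\rho/\rho$-measure.

\begin{lemma}\label{lem_conv}
For $r\leq R$ and all $x,y$,
\begin{equation}\label{conv}
\int G_{r,R}(x,z)\Big(1+\frac{|z-y|\wedge R}{r}\Big)^\eta g_r(z-y)\,dz\leq CG_{r,R}(x,y).
\end{equation}
Consequently, if $\ell\geq R$ and $\theta_r(z):=(r/\ell)^{\alpha-1}+\one_{|z-y|\geq\ell/4}$, then
\begin{equation}\label{gain}
\int G_{r,R}(x,z)\theta_r(z)g_r(z-y)\,dz\leq C(r/R)^\eta G_{r,R}(x,y),
\end{equation}
and for $x=y$ the factor $(r/R)^\eta$ can be replaced by $(r/\ell)^\eta$.
\end{lemma}

\begin{proof}
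Let $R=1$. We move one particle at a time. Let $y^w$ be $y$ with $y_i$ replaced by $w$. Put $l=(|w-y_i|\wedge1)\vee r$ and $a=\min_{j\neq i}|w-y_j|$. We compare $\Psi'_{r,1}(y^w)$ with $\Psi'_{r,1}(y)$.

By \eqref{stab}, the scales $\rho\in[l,1]$ contribute a bounded ratio. From $[r,l]$ discard those $\rho$ for which $3\rho>|w-y_i|$, or for which some pair distance in $y$ or $y^w$ lies in $]\rho,2\rho]$. The discarded set has bounded $d\rho/\rho$-measure. For the remaining $\rho$, being within distance $\rho$ is a transitive relation in both configurations. So $\pi_\rho(y)$ and $\pi_\rho(y^w)$ arise from the partition of the other particles by attaching $i$ to disjoint, possibly empty, blocks $S$ and $T$. Here $T=\emptyset$ if $\rho<a$. Therefore
\[
\beta'(\pi_\rho(y))-\beta'(\pi_\rho(y^w))=\mu'_{|S|}-\mu'_{|T|}\leq\alpha-3\eta+d\,\one_{\rho\geq a},
\]
and
\[
\Big(\frac lr\Big)^\eta\frac{\Psi'_{r,1}(y^w)}{\Psi'_{r,1}(y)}\leq C\Big(\frac lr\Big)^{\alpha-2\eta}\Big(1\vee\frac l{a\vee r}\Big)^d\leq C\Big(\frac lr\Big)^{\alpha-\eta}\Big(1+\Big(\frac la\Big)^{d-\eta}\Big).
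\]
The last bracket has bounded average on every ball of radius comparable to $l$.

Integrate in $w$ against $\omega_1(x_i-w)\,r^{-d}\omega_1((w-y_i)/r)$. For $|w-y_i|\leq1$, the dyadic shell of radius $l$ contributes at most $C(r/l)^\eta\omega_1(x_i-y_i)$. The region $|w-y_i|>1$ contributes at most $Cr^\eta(\omega_1*\omega_1)(x_i-y_i)$. The total is at most $C\omega_1(x_i-y_i)$. Doing this successively for the $N$ particles proves \eqref{conv}.

Let $\mathsf b(z)$ be the factor $(1+\dots)^\eta$ in \eqref{conv}. Then $\theta_r\leq C(r/R)^\eta\mathsf b$, which gives \eqref{gain}. Also $\omega((y-z)/R)\,\theta_r(z)\leq C(r/\ell)^\eta\mathsf b(z)$. So the last assertion follows from \eqref{conv} integrated in $x$.
\end{proof}

\textbf{3.}~Call $(y,r,R)$ a \emph{simple triple of type $\pi$} if $y\in\Sigma_\pi$ and $\delta_\pi(y)\geq R$. For such a triple, $G_{r,R}(\cdot,y)=(r/R)^{\beta'(\pi)}g_R(\cdot-y)$.

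\begin{lemma}\label{lem_red}
If $q_{r,R}(\cdot,y)\leq C(R/r)^pG_{r,R}(\cdot,y)$ holds for all simple triples, then it holds for all triples, with another constant. The same is true for the bound $q_{r,R}\geq cG_{r,R}$.
\end{lemma}

\begin{proof}
The pair distances of $y$ cut $[r,R]$ into at most $N^2$ intervals $[r',r'']$, and on the interior of each, $\pi_\rho(y)$ is a fixed partition $\pi$. Move the particles of each block to the position of one of them. This gives $y'$ such that $|y'-y|\leq Cr'$ and $(y',r',r'')$ is simple of type $\pi$. So the bound holds for $(y,r',r'')$. By \eqref{Q2}, the bounds for consecutive intervals multiply.
\end{proof}

\begin{lemma}\label{lem_tel}
Let $r_k=2^{k/\alpha}r$ and $R=r_n$. For every $\pi$ and $y$ there are functions $I\approx q_{r,R}(\cdot,y)$ and $I^\pi\approx q^\pi_{r,R}(\cdot,y)$ such that
\[
|I-I^\pi|(x)\leq C\sum_{k=0}^{n-1}\int q_{r_k,R}(x,z)\,\epsilon_{r_k}(z)\,q^\pi_{r,r_k}(z,y)\,dz .
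\]
\end{lemma}

\begin{proof}
Put $t_k=r_k^\alpha$ and $v_k=q^\pi_{r,r_k}(\cdot,y)$, so that $v_{k+1}=P^\pi_{t_k}v_k$. Let $I=P_{2t_n-t_0}v_0$ and $I^\pi=P_{t_n}v_n$. Then
\[
I-I^\pi=\sum_{k<n}P_{2t_n-t_{k+1}}(P_{t_k}-P^\pi_{t_k})v_k .
\]
Apply Proposition \ref{prop_dec}, \eqref{harnack} and Lemma \ref{lem_mot}(\textit{i}).
\end{proof}

\textbf{4.}~We prove \eqref{goal} by induction on $N$, the case $N=1$ being the free one. For $p\geq0$, let $(U_p)$ be the statement that $q_{r,R}\leq C(R/r)^pG_{r,R}$ for all triples. By \eqref{Q4}, it is true for some $p$. Assuming $(U_p)$, we lower $p$.

\smallskip

\textit{Step 1: Simple triples of non-trivial type $\pi$.} We may assume $R=r_n$. By the induction hypothesis, $q^\pi_{r,\rho}(\cdot,y)\leq C(r/\rho)^{\beta'(\pi)}g_\rho(\cdot-y)$. If $\delta_\pi(y)\geq\ell\geq R$, then $\epsilon_\rho\leq C\theta_\rho$. So Lemma \ref{lem_tel}, $(U_p)$ and \eqref{gain} give
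\[
q_{r,R}(\cdot,y)\leq CG_{r,R}(\cdot,y)\Big(1+\sum_{k<n}(R/r_k)^{p-\eta}\Big)\leq C(R/r)^{(p-\eta/2)_+}G_{r,R}(\cdot,y).
\]

\textit{Step 2: Simple triples of trivial type.} We may take $y=0$ and $R=1$. Put
\[
E(r)=\sup_x\frac{q_{r,1}(x,0)}{r^{\beta'_N}\omega(x)},\qquad e(r)=\frac{a_N(r)}{r^{\beta'_N}} .
\]
By \eqref{fek}, $e(r)\leq C$. By \eqref{Q3}, for $L\geq1$,
\[
q_{r,1}(z,0)\leq Cr^{\beta'_N}\omega(z)\big[L^{2m}e(r)+E(r)\one_{|z|>L}\big].
\]
Rescale this by $\rho$ and insert it in \eqref{Q2}. By $(U_p)$ and \eqref{conv},
\begin{equation}\label{ren}
E(r\rho)\leq C\rho^{-p}\big[L^{2m}e(r)+L^{-\eta}E(r)\big],\qquad1\leq L\leq\rho^{-1}.
\end{equation}
Take $\rho=r$ and $L=r^{-\lambda}$, where $\lambda=1\wedge\frac p{2m+\eta}$. Since $E(r)\leq Cr^{-p}$, we get $E(r^2)\leq Cr^{-2p+\eta\lambda}$.

\smallskip

\textit{Step 3.} By Steps 1, 2 and Lemma \ref{lem_red}, $(U_p)$ implies $(U_{p-\eta\lambda/2})$. After finitely many repetitions, $p\leq\eta/2$. Now Step 1 gives \eqref{goal} for the non-trivial types. In \eqref{ren} take $L=\rho^{-1}$, and fix $\rho$ with $C\rho^{\eta-p}\leq\frac12$. Then $E(r\rho)\leq C'+\frac12E(r)$, so $E$ is bounded. Lemma \ref{lem_red} completes the proof of \eqref{goal} and of Theorem \ref{thm_ub}. \hfill\qed

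\section{Proof of Theorem \ref{thm_main}: The weighted lower bound}\label{sect_lb}

The implication (c)$\Rightarrow$(a) is trivial. In this section we assume \eqref{CN} and prove, by induction on $N$, that $\beta$ is admissible and that $q_{r,R}\approx G_{r,R}$ with $\beta'=\beta$. Letting $r\downarrow0$ then gives (c). Since \eqref{CN} implies $(C_{N-1})$, we may assume both assertions for fewer than $N$ particles.

\medskip

\textbf{1.}~Put $\beta'_k=\beta_k$ for $k<N$, and
\[
\beta'_N=\beta_N\ \text{ if }\mu_{N-1}<\alpha,\qquad\beta'_N=\beta_{N-1}\ \text{ otherwise}.
\]
Then $\beta'\leq\beta$. It is admissible, because the index $N-1$ occurs in \eqref{CN} only for $(j,k)=(0,N-1)$. So \eqref{goal} holds.

Let $(y,r,R)$ be simple of non-trivial type $\pi$, with $\delta_\pi(y)\geq\ell\geq R$. By the induction hypothesis, $I^\pi(y)\geq cG_{r,R}(y,y)$ in Lemma \ref{lem_tel}. By \eqref{goal} and the last assertion of Lemma \ref{lem_conv},
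\[
|I-I^\pi|(y)\leq C(R/\ell)^\eta G_{r,R}(y,y).
\]
So $q_{r,R}(y,y)\geq cG_{r,R}(y,y)$ when $\ell/R$ is large. Changing $R$ by a bounded factor removes this restriction; if $R/r$ is bounded, use \eqref{Q4}. By \eqref{Q3},
\begin{equation}\label{nontriv}
q_{r,R}(\cdot,y)\approx(r/R)^{\beta(\pi)}g_R(\cdot-y)\quad\text{for simple triples of non-trivial type }\pi .
\end{equation}

\textbf{2.}~The next inequality adds up the contributions of a long jump made at different scales. It does not use \eqref{CN}. Put $\rho_k=2^{-k/\alpha}$ and $T_k=P_{2^{-k}}$.

\begin{lemma}\label{lem_last}
Let $\chi$ be the indicator of a Borel set disjoint from $B(y,1)$, and let $\mathsf T_k=T_1\chi T_2\chi\cdots T_k\chi$. Then
\[
q_{\rho_n,1}(x,y)\geq c\sum_{k=1}^{n-1}\rho_k^D\,q_{\rho_n,\rho_k}(y,y)\,\mathsf T_k[g_{\rho_k}(\cdot-y)](x),\qquad c\neq c(\chi).
\]
\end{lemma}

\begin{proof}
Let $F=g_{\rho_n}(\cdot-y)$. Splitting according to the first factor $1-\chi$, we have
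\[
q_{\rho_n,1}(\cdot,y)\approx T_1\cdots T_nF\geq\sum_{k=1}^{n-1}\mathsf T_k\,T_{k+1}(1-\chi)T_{k+2}\cdots T_nF .
\]
On $B(y,\rho_k)$ we have $\chi=0$ and $T_{k+2}\cdots T_nF\approx q_{\rho_n,\rho_k}(y,y)$. Finally, $T_{k+1}\one_{B(y,\rho_k)}\approx\rho_k^Dg_{\rho_k}(\cdot-y)$.
\end{proof}

\begin{proposition}
$\mu_{N-1}<\alpha$.
\end{proposition}

\begin{proof}
Let $\ell\geq4$, $\chi=\one_{|z|>\ell/2}$, and $y^w=(0,\dots,0,w)$ with $\ell\leq|w|\leq2\ell$. For $F=g_{\rho_k}(\cdot-y^w)$,
\[
\mathsf T_kF\geq T_1\cdots T_kF-\sum_{j=1}^kT_1\cdots T_j(1-\chi)T_{j+1}\cdots T_kF .
\]
Evaluate this at $y^w$. By \eqref{nontriv}, the first term is at least $c\rho_k^{\beta_{N-1}}$, and
\[
(1-\chi)T_{j+1}\cdots T_kF\leq C(\rho_k/\rho_j)^{\beta_{N-1}}\,g_{\rho_j}*\big[\one_{|\cdot-y^w|\geq\ell/4}\,g_{\rho_j}(\cdot-y^w)\big].
\]
By \eqref{goal} and Lemma \ref{lem_conv}, the $j$-th term of the sum is at most $C(\rho_j/\ell)^\eta\rho_k^{\beta_{N-1}}$. Fix $\ell$ so large that the sum is less than half of the first term. By \eqref{harnack} applied to $T_1$, we get $\mathsf T_kF(0)\geq c\rho_k^{\beta_{N-1}}$.

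We also have $g_\rho\geq c\rho^\alpha\int_{\ell\leq|w|\leq2\ell}g_\rho(\cdot-y^w)\,dw$ for $\rho\leq1$. Put $\bar\beta=\beta_{N-1}+\alpha$. Lemma \ref{lem_last} with $x=y=0$ yields
\[
a_N(\rho_n)\geq c\sum_{k=1}^{n-1}a_N(\rho_{n-k})\,\rho_k^{\bar\beta}.
\]
The term $k=n-1$ gives $a_N(\rho_n)\geq c\rho_n^{\bar\beta}$. Substituting this back, we get $a_N(\rho_n)\geq c(n-1)\rho_n^{\bar\beta}$. In view of \eqref{fek}, $\beta_N<\bar\beta$.
\end{proof}

\textbf{3.}~Thus $\beta'=\beta$, and it remains to treat the trivial type. By \eqref{Q2}, $E(rr')\leq CE(r)E(r')$. By \eqref{fek}, $E(r)\geq e(r)=r^{o(1)}$. Hence $E\geq c$, since otherwise $E(r^n)$ would decay exponentially in $n$ for some $r$. Now \eqref{ren}, with $p=0$ and $L=\rho^{-1}$, gives
\[
c\leq C\rho^{-2m}e(r)+C\rho^\eta .
\]
Taking $\rho$ small, we get $e(r)\geq c$. By \eqref{Q3}, \eqref{nontriv} and Lemma \ref{lem_red}, $q_{r,R}\geq cG_{r,R}$. This proves (b)$\Rightarrow$(c) and the last assertion of the theorem.

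\section{Proof of Theorem \ref{thm_main}: Necessity of \eqref{CN}}

Assume (a). By \eqref{Q1},
\begin{equation}\label{fact}
q_{r,R}(x,y)\approx\omega\big((x-y)/R\big)\,q_{r,R}(y,y).
\end{equation}
Fix $r,R$, and let $y\in\Sigma_\pi$ with $\delta_\pi(y)\to\infty$. The error in Lemma \ref{lem_tel} tends to zero, by \eqref{Q4} and dominated convergence. So, for $\delta_\pi(y)$ large enough,
\begin{equation}\label{far}
q_{r,R}(y,y)\approx R^{-D}\prod_{S\in\pi}a_{|S|}(r/R),
\end{equation}
with constants independent of $r$ and $R$. By \eqref{Q2} and \eqref{fact},
\[
q_{rr',1}(y,y)\leq Cr^Dq_{rr',r}(y,y)\,q_{r,1}(y,y).
\]
Let $\pi$ consist of one block of size $k$ and singletons. Then \eqref{far} gives $a_k(rr')\leq Ca_k(r)a_k(r')$. Together with \eqref{fek}, this shows that $a_k(r)\approx r^{\beta_k}$ for all $k\leq N$.

Let $j\geq0$, $k\geq1$, $j+k\leq N-1$. Choose disjoint sets $S,T\subset[N-1]$ with $|S|=j$ and $|T|=k$. Let $\pi$ consist of $S\cup\{N\}$, $T$ and singletons, and let $\pi'$ consist of $S$, $T\cup\{N\}$ and singletons. Then $\beta(\pi)-\beta(\pi')=\mu_j-\mu_k$.

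Take $y\in\Sigma_\pi$ with $\delta_\pi(y)=\ell$, attained between $y_N$ and the position of $T$. Let $y'\in\Sigma_{\pi'}$ be obtained by moving particle $N$ to that position. Put $\chi=\one_{B(y',\ell/2)}$. Fix $n$ and let $\ell$ be large. By Lemma \ref{lem_mot}(\textit{ii}) and \eqref{far},
\[
\mathsf T_l[g_{\rho_l}(\cdot-y')](y')\geq c\rho_l^{\beta(\pi')},\qquad l\leq n .
\]
Also $g_\rho(\cdot-y)\geq c(\rho/\ell)^{d+\alpha}g_\rho(\cdot-y')$. So Lemma \ref{lem_last} and \eqref{far} give
\[
q_{\rho_n,1}(y',y)\geq c\,\ell^{-d-\alpha}\sum_{l=1}^{n-1}\rho_{n-l}^{\beta(\pi)}\rho_l^{\beta(\pi')+d+\alpha}.
\]
By \eqref{fact} and \eqref{far}, the left side is at most $C\ell^{-d-\alpha}\rho_n^{\beta(\pi)}$. Hence
\[
\sum_{l\geq1}\rho_l^{\,d+\alpha-(\mu_j-\mu_k)}<\infty,
\]
which is \eqref{CN}. Theorem \ref{thm_main} is proved. \hfill\qed

\section{Proof of Theorem \ref{thm_ex}: Estimates of the exponents}\label{sect_ex}

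Put $\delta(x)=\min_{i\neq j}|x_i-x_j|$ and $\zeta_k=\beta_k+(k-1)d\geq0$.

\begin{lemma}\label{lem_sup}
Consider $k$ particles. Let $w\geq0$, $w\not\equiv0$, be continuous, homogeneous of degree $\bar\beta$, and locally Lipschitz on $\{\delta>0\}$. Assume that $|\nabla w|\leq Cw/\delta$, that $w\leq C\prod_i(1+|x_i|)^\sigma$ for some $\sigma<\alpha$, and that a.e.
\begin{equation}\label{sup}
\tfrac12\sum_i\int\big[w(x+z\mathsf e_i)+w(x-z\mathsf e_i)-2w(x)\big]_+\nu(z)\,dz\leq\dv(wb).
\end{equation}
Then $\beta_k\geq\bar\beta$.
\end{lemma}

\begin{proof}
Let $0\leq f\in C_c^\infty$ and $u=e^{-t\Lambda^n}f$, $t\leq1$. By \eqref{H1}, $u\leq C\omega$ with $C\neq C(n)$. For fixed $n$ the flow of \eqref{sde} has bounded derivatives, so $\nabla u$ and $\nabla^2u$ are also $O(\omega)$. Integrating by parts and using \eqref{sup},
\[
\tfrac d{dt}\langle wu\rangle\leq C\big\langle\omega\,|\dv(w(b-b^n))|\big\rangle .
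\]
The integrand tends to $0$ a.e., and it is dominated by $C\omega w\delta^{-\alpha}\in L^1$. So $\langle wP_1f\rangle\leq\langle wf\rangle$. By \eqref{harnack}, $P_1f(0)\leq C\langle wf\rangle$. Hence $P_1(0,B(0,r))\leq Cr^{kd+\bar\beta}$.
\end{proof}

\noindent\textit{Proof of {\rm(\textit{ii})} and of cases {\rm(1)--(3)}.} Case (1) follows from $\beta_2\geq-d$.

If $\dv K\geq0$, Lemma \ref{lem_sup} with $w=1$ gives $\beta_k\geq0$. Theorem \ref{thm_ub} with $\beta'=0$ then proves (\textit{ii}).

In case (2) we use induction on $N$. By Theorem \ref{thm_main} for $N-1$ particles, $\mu_j<\alpha$ for $j\leq N-2$. So, for $N\geq3$ and $j,k$ as in \eqref{CN},
\[
\mu_j-\mu_k\leq\mu_j+\beta_k<(N-2)\alpha\leq d+\alpha .
\]

In case (3), mollify $K$. Then $\langle q_{r,1}(\cdot,0)\rangle=\langle\omega\rangle$, while $q_{r,1}(\cdot,0)\leq C\omega$ by \eqref{goal}. So the integral of $q_{r,1}(\cdot,0)$ over a large fixed ball is bounded below, and \eqref{Q3} gives $a_N(r)\geq c$. Thus all $\beta_k$ vanish.

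\medskip

\noindent\textit{Case {\rm(4)}.} It suffices to show that $\beta_k\to0$ as $M\to0$. Let $1<p<\infty$, and let $K$ be mollified. We have $|\dv b|\leq CM\sum_{i<j}|x_i-x_j|^{-\alpha}$. The fractional Hardy inequality \cite{H} gives $\langle|\dv b|v^2\rangle\leq CM\|A^{\frac12}v\|_2^2$. Also $\langle u^{p-1}Au\rangle\geq\frac4{pp'}\|A^{\frac12}u^{\frac p2}\|_2^2$ for $u\geq0$ \cite[Theorem 2.1]{LS}. So $P_t$ is a contraction in $L^p$ if $M\leq M(p)$. By \eqref{harnack}, $a_k(r)\leq C\|g_r\|_p=Cr^{-kd/p'}$. Taking $p$ close to $1$, we get $\liminf\beta_k\geq0$.

On the other hand, the constant in \eqref{fek} is uniform for $M\leq1$. For fixed $r$, Theorem \ref{thm_sg}(\textit{i}) with $K=0$ gives $a_k(r)\to e^{-A}g_r(0)\geq c$ as $M\to0$. Hence $\limsup\beta_k\leq0$.

\medskip

\noindent\textit{Case {\rm(5)}.} Let $\sigma=\alpha(N-1)/N$ and $2\leq k\leq N$. With a large $\Theta=\Theta(N,\alpha)$, put
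\[
w=\prod_{l=1}^{k-1}\mathsf r_l^{\,\sigma},\qquad\mathsf r_l=\min_{|\pi|\leq l}\Theta^{|\pi|}\dd_\pi .
\]
If a minimizer $\pi$ has at least two blocks, then merging the two closest ones shows that $\Theta\dd_\pi\leq C(\dd_\pi+\delta_\pi)$. By \eqref{tidal},
\[
\tfrac12\,b\cdot\nabla\dd_\pi^2\geq\kappa\big(c\,\dd_\pi^{2-\alpha}-C\delta_\pi^{-\alpha}\dd_\pi^2\big)\geq0 .
\]
Thus $b\cdot\nabla w\geq0$ a.e., and $\dv(wb)\geq2\kappa(d-\alpha)\delta^{-\alpha}w$.

We have $\mathsf r_1\geq\dots\geq\mathsf r_{k-1}\geq c\delta$. Since $w$ is the minimum of the functions $\prod_l(\Theta^{|\pi_l|}\dd_{\pi_l})^\sigma$, its second differences are at most $Cw|z|^2\delta^{-2}$ for $|z|\leq c\delta$. Making $i$ a singleton shows that $\mathsf r_l(x+z\mathsf e_i)\leq\Theta\,\mathsf r_{l-1}(x)$ for $l\geq2$. Use this when $\mathsf r_{l-1}(x)<|z|$, and the bound $\mathsf r_l(x)+C|z|$ otherwise. We get
\[
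w(x+z\mathsf e_i)\leq Cw(x)(1+|z|/\delta)^\sigma .
\]
Making singletons of the $l-1$ particles farthest from $0$ shows that $w\leq C\prod_i(1+|x_i|)^\sigma$.

So the left side of \eqref{sup} is at most $C\delta^{-\alpha}w$, with $C\neq C(\kappa)$. For large $\kappa$, Lemma \ref{lem_sup} gives $\beta_k\geq(k-1)\sigma$ for $k\leq N$. Suppose that $(C_{n-1})$ holds for some $n\leq N$. Then $\mu_j<\alpha$ for $j\leq n-2$, and $\mu_k\geq k\sigma-(k-1)\alpha>0$ for $1\leq k\leq n-1$. So $(C_n)$ holds.

\medskip

\noindent\textit{Case {\rm(6)}.} Consider $k\geq2$ particles and the approximation $\kappa z(|z|^2+\varepsilon^2)^{-\alpha/2}$. For $r\geq\varepsilon$ put $V=(\dd^2+r^2)^{\frac12}$. Since $|\nabla V|\leq1$ and $|\nabla^2V|\leq V^{-1}$, we have $|AV|\leq C_0kV^{1-\alpha}$ with $C_0=C_0(d,\alpha)$. Since $\sum_{i<j}|x_i-x_j|^2=k\dd^2$ and $|x_i-x_j|^2\leq2\dd^2$,
\[
b^\varepsilon\cdot\nabla V\leq-|\kappa|\,k\,\dd^2\,V^{-1}(2V^2)^{-\frac\alpha2}.
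\]
So for $\kappa\leq-4C_0$ we have $-\Lambda^\varepsilon V\leq C_0kr^{1-\alpha}\one_{\dd\leq r}$. Apply Dynkin's formula and let $\varepsilon\downarrow0$. For small $r$,
\[
\int_0^1P_s(0,\{\dd\leq r\})\,ds\geq cr^{\alpha-1}.
\]
If $(C_k)$ holds, then \eqref{goal} gives $P_s(0,\{\dd\leq r\})\leq C(1\wedge rs^{-1/\alpha})^{\zeta_k}$. Hence $\zeta_k\leq\alpha-1$.

Now assume $(C_{N-1})$. Then $0\leq\zeta_k\leq\alpha-1$ for $k\leq N-1$, and $\mu_k=\zeta_{k+1}-\zeta_k-d$ for $k\geq1$. So $\mu_j\leq0$ for $j\leq N-2$, and $-\mu_k\leq d+\alpha-1$ for $1\leq k\leq N-1$. This gives \eqref{CN}.

\medskip

\noindent\textit{Proof of {\rm(\textit{iii})}.} We construct a kernel under which pairs separate but an equilateral triangle collapses. Let $z^*_1,z^*_2,z^*_3\in\R^2$ be unit vectors with zero sum, and let $e$ be parallel to none of them. Fix $\sigma\in\,]2\alpha-2,\alpha[$ and a large $B$. In polar coordinates, let
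\[
K=r^{1-\alpha}\big(k_1(\theta)e_r+k_2(\theta)e_\theta\big),\qquad w=r^\sigma e^{\phi(\theta)},
\]
where $k_1,k_2,\phi$ are smooth and $\pi$-periodic. We require
\[
K(z^*_a)=e-z^*_a,\qquad\nabla K(z^*_a)z_a^{*\perp}=-Bz_a^{*\perp},\qquad\dv(wK)>0 .
\]
The first two conditions prescribe the values and first derivatives of $k_1,k_2$ at three angles, with $k_2\neq0$ there. The third reads $(\sigma+2-\alpha)k_1+k_2'+\phi'k_2>0$. Choose $k_2$; then choose $\phi$ so that this inequality holds at the three angles; then choose $k_1$ large enough elsewhere.

Consider the kernel $\lambda K$ with $\lambda$ large. Lemma \ref{lem_sup}, applied to $w(x_1-x_2)$, gives $\beta_2\geq\sigma$.

For three particles, put $z=(x_1-x_2,x_2-x_3,x_3-x_1)$. Without noise and with $\lambda=1$, we have $\dot z=F(z)$, where $F_a(z)=3K(z_a)-\sum_{a'}K(z_{a'})$. Thus $F(z^*)=-3z^*$. If $\sum_a\xi_a=0$, then
\[
\xi\cdot\nabla F(z^*)\xi\leq-3B\sum_a(\xi_a\cdot z_a^{*\perp})^2+C|\xi|^2,\qquad C\neq C(B).
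\]
The sum vanishes only for $\xi$ parallel to $z^*$. So, for large $B$, there is a narrow circular cone around $z^*$ such that $F$ points strictly inward on its boundary and $|z|$ strictly decreases inside it.

Now restore the noise, and cut off $\lambda K$ near the origin at a scale much smaller than $r$. Let $\epsilon>0$, and let $\lambda$ be large. By Gronwall's inequality and scaling, if $z$ starts in the cone with $|z|=s\geq r$, then with probability at least $2^{-\epsilon}$ the following happens. The norm $|z|$ drops into $[\frac s4,\frac s2]$ within time $Cs^\alpha/\lambda$, $z$ is then in the cone, and $X$ has moved by at most $Cs$.

Repeat this until $|z|\leq r$, and then use Lemma \ref{lem_mot}(\textit{ii}) for a further time $cr^\alpha$. Removing the cut-off, we obtain
\[
\int_0^1P_t(x,E_r)\,dt\geq cr^{\alpha+\epsilon},\qquad E_r=\{\dd\leq Cr,\ |x|\leq C\},
\]
for all $x$ in a fixed ball. By \eqref{H2} and \eqref{harnack}, $P_1(0,E_r)\geq cr^{\alpha+\epsilon}$. Covering $E_r$ by $Cr^{-d}$ balls centred on $\Sigma$ and using \eqref{fek}, we also have $P_1(0,E_r)\leq Cr^{\zeta_3}$. So $\beta_3\leq\alpha+\epsilon-4$. For small $\epsilon$,
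\[
\mu_0-\mu_2=\beta_2-\beta_3\geq\sigma+4-\alpha-\epsilon>2+\alpha .
\]
Thus $(C_3)$ fails. \hfill\qed

\section{Construction of the semigroup $e^{-t\Lambda}$}\label{sect_constr}

We prove Theorem \ref{thm_sg}. Let $f\in C_\infty$. By \eqref{tv} and Lemma \ref{lem_mot}(\textit{ii}), the functions $e^{-t\Lambda^n}f(x)$ are equicontinuous in $(t,x)$, and they vanish as $|x|\to\infty$ uniformly in $n$ and locally uniformly in $t$. So every subsequence has a further subsequence converging to a conservative Feller semigroup. The processes then converge in law \cite[Ch.\,4, Theorem 2.5]{EK}. Assertion (\textit{ii}) follows from \eqref{harnack} and \eqref{tv}.

Two approximations can be interlaced into one. So it remains to show that any two limit points $P,\tilde P$ of one approximation coincide. We use induction on $N$; the case $N=1$ is trivial.

\medskip

\textit{\textbf{Step 1:} If $\phi$ is bounded and uniformly continuous and $\delta>0$, then}
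\begin{equation}\label{loc}
\sup_{\dd(x)\geq\delta}|P_\tau\phi(x)-\tilde P_\tau\phi(x)|=o(\tau),\qquad\tau\downarrow0 .
\end{equation}

If $\dd(x)\geq\delta$, there is a two-block partition $\pi$ with $\delta_\pi(x)\geq4\delta'$, where $\delta'=c\delta$. Multiply the kernels acting between the two blocks by a radial cut-off that vanishes near $0$ and equals $1$ outside $B(0,\delta')$. Call the resulting drift $b^{n,\pi}+h^n$, and its semigroup $\hat P^n$. For $f\in C_b^\infty$,
\[
\hat P^n_tf=P^{n,\pi}_tf+\int_0^t\hat P^n_{t-s}F^n_s\,ds,\qquad F^n_s=h^n\cdot\nabla P^{n,\pi}_sf .
\]
By \eqref{con}, $|F^n_s|\leq C_\delta s^{-1/\alpha}\|f\|_\infty$ for $s\leq1$. By the induction hypothesis, $P^{n,\pi}$ converges. By \eqref{tree} and the second assertion of Proposition \ref{prop_grad}, $F^n_s$ converges locally uniformly.

So all limit points of $\hat P^n$ satisfy the same integral equation. For two of them, $\mathsf m(t)=\sup_{s\leq t}\|\hat P_s-\hat P'_s\|_{\infty\to\infty}$ satisfies $\mathsf m(t)\leq C_\delta t^{1-1/\alpha}\mathsf m(t)$. Hence they coincide, and $\hat P^n$ converges to some $\hat P$.

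The processes of $e^{-t\Lambda^n}$ and $\hat P^n$, started at $x$ and driven by the same noise, agree up to $\sigma_{\delta'}$. Therefore
\[
|e^{-\tau\Lambda^n}\phi(x)-\hat P^n_\tau\phi(x)|\leq\PP_x(\sigma_{\delta'}\leq\tau)\sup_{s\leq\tau}\|e^{-s\Lambda^n}\phi-\hat P^n_s\phi\|_\infty=o(\tau),
\]
uniformly in $n$ and $x$, by Lemma \ref{lem_mot}(\textit{ii}). Comparing both $P$ and $\tilde P$ with $\hat P$ gives \eqref{loc}.

\medskip

\textit{\textbf{Step 2:} Reduction to the behaviour near $\Sigma$.}

Let $f\in C_c^\infty$, $u=\int_0^\infty e^{-t}P_tf\,dt$, $\tilde u=\int_0^\infty e^{-t}\tilde P_tf\,dt$ and $v=u-\tilde u$. We must show that $v=0$. Suppose not; by symmetry, $\bar v:=\sup v>0$.

Let $X$ be the process of $P$, and $\vartheta_\delta=\inf\{t:\dd(X_t)<\delta\}$. By \eqref{loc}, $e^{-\tau}P_\tau v-v=o(\tau)$ uniformly on $\{\dd\geq\delta\}$. Sum this over the times $k\tau<T$ and let $\tau\downarrow0$. We get $v(x)=\E_x[e^{-T}v(X_T)]$ for every stopping time $T\leq\vartheta_\delta$. In particular, $\sup_\Sigma v=\bar v$.

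The same identity holds for $v(\cdot+y)$, $y\in\Sigma$, by translation invariance. So
\[
V(x):=\bar v-\sup_{y\in\Sigma}v(x+y)
\]
is non-negative, is invariant under translations along $\Sigma$, vanishes on $\Sigma$, and satisfies
\begin{equation}\label{V}
V(x)\geq\E_x[e^{-T}V(X_T)]+\bar v\,\E_x[1-e^{-T}],\qquad T\leq\vartheta_\delta .
\end{equation}

Let $\Pi$ be the orthogonal projection onto $\Sigma$, and put $w=u-u\circ\Pi$, $\tilde w=\tilde u-\tilde u\circ\Pi$. By translation invariance, $u\circ\Pi\in C_b^\infty$. By \eqref{odd}, $\Pi X$ has no drift. Hence, for all stopping times $T$,
\begin{equation}\label{w}
|w(x)-\E_x[e^{-T}w(X_T)]|\leq C\,\E_x[1-e^{-T}].
\end{equation}
Take $T=\vartheta_\delta$ and let $\delta\downarrow0$. By \eqref{V}, $|w|\leq CV$. All of this holds equally for $\tilde w$ and the process of $\tilde P$.

Since $v=v\circ\Pi+w-\tilde w$, we have $V(x)\leq\sup_{y\in\Sigma}|w-\tilde w|(x+y)$. By \eqref{V}, $V>0$ off $\Sigma$. So we reach a contradiction once we prove that $w/V\to0$ and $\tilde w/V\to0$ as $\dd\to0$.

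\medskip

\textit{\textbf{Step 3:} $w/V\to0$ as $\dd\to0$.}

In this step $F^*$ is taken at scale $r$, that is, $F^*(x)=\int g_r(x-z)\sup_{B(z,r)}|F|\,dz$. Put $m_r=V^*(0)$. Then $V^*\approx m_r$ on $\{\dd\leq r\}$.

Take for $T$ in \eqref{V} the exit time from $B(x,\dd(x)/2)$. This gives $V\geq c\,\dd^\alpha$ for $\dd\leq1$. Integrating over the region where only $z_1$ is larger than $r$, we get
\[
m_r\geq cr^\alpha\log(1/r),\qquad\text{so that}\qquad r^\alpha=o(m_r).
\]
By \eqref{w}, $w=P_{r^\alpha}w+O(r^\alpha)$, and similarly for $\tilde w$. So \eqref{H3} and $|w|+|\tilde w|\leq CV$ give
\begin{equation}\label{oscV}
\osc_{\rho r}w+\osc_{\rho r}\tilde w+\osc_{\rho r}V\leq C\rho^\gamma V^*+Cr^\alpha,\qquad\rho\leq1 .
\end{equation}
The bound for $V$ follows from those for $w$ and $\tilde w$, because it suffices to compare points with the same projection onto $\Sigma$. By Lemma \ref{lem_int}, \eqref{H2} and \eqref{oscV}, $P_{r^\alpha}V\geq cm_r$ on $\Sigma$ for small $r$.

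Suppose that $\liminf_{\dd\to0}w/V=-\phi_0<0$. Take $\phi\in\,]\phi_0,2\phi_0[$ and put $F=w+\phi V$. Then $F\geq0$ on some set $\{\dd\leq r_0\}$. Also, there are points $x$ with $r:=\dd(x)$ arbitrarily small and
\[
F(x)\leq2(\phi-\phi_0)V(x)\leq C(\phi-\phi_0)m_r .
\]
We estimate $(F_+)^*(x)$ from both sides. From below,
\begin{equation}\label{below}
C(F_+)^*(x)\geq P_{r^\alpha}F(\Pi x)\geq\phi P_{r^\alpha}V(\Pi x)-Cr^\alpha\geq c\phi_0m_r-Cr^\alpha .
\end{equation}

For the upper estimate, fix $\rho\leq1$. We claim that, with $\tau=c(\rho r)^\alpha$ and $\delta=\rho r/13$,
\[
\PP_x\big(X_\tau\in B(z,\rho r),\ \tau<\vartheta_\delta\big)\geq c_\rho\,\omega((x-z)/r)\qquad\text{for all }z .
\]
Indeed, move $z_1$ by less than $\rho r/2$ so that its distance from both $x_N$ and $z_N$ is at least $\rho r/4$. Then all the points listed in Lemma \ref{lem_mot}(\textit{iv}) satisfy $\dd\geq\rho r/6$. Apply that lemma at scale $r$, with radius $\rho r/12$, and pass to the limit.

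Let $T=\tau\wedge\vartheta_\delta$. By \eqref{V} and \eqref{w}, $F(x)\geq\E_x[e^{-T}F(X_T)]-Cr^\alpha$. By Lemma \ref{lem_mot}(\textit{ii}), $\E_xF_-(X_T)\leq C(r/r_0)^\alpha$ for small $r$. Hence
\[
\E_x[F_+(X_\tau);\tau<\vartheta_\delta]\leq CF(x)+o(m_r).
\]
Lemma \ref{lem_int}, applied to this killed law, and \eqref{oscV} give
\[
(F_+)^*(x)\leq C_\rho(\phi-\phi_0)m_r+C\rho^\gamma m_r+o(m_r),
\]
where $C$ and $C_\rho$ do not depend on $\phi$. This contradicts \eqref{below} if we take first $\rho$ small, then $\phi$ close to $\phi_0$, and then $r$ small.

Thus $\liminf w/V\geq0$. The same argument applies to $-w$ and to $\pm\tilde w$. This completes Step 3, and the proof of Theorem \ref{thm_sg}. \hfill\qed

\end{document}
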